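\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\def\R{{\mathbb R}}
\def\E{\mathscr{E}}
\def\eps{\varepsilon}
\def\Lb{{\rm Lip}_{bs}(X)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\RCD}{RCD}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Perimeter and heat flow in arbitrary metric measure spaces]
{Characterizations of sets of finite perimeter using the heat flow
in arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the heat lost by a set in time $t$, multiplied by
$\sqrt{\pi/t}$, $\Gamma$-converges to the perimeter in every complete
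separable metric measure space. No doubling, Poincar\'e or curvature
condition is needed, and the heat flow may be nonlinear. Under doubling and
a $1$-Poincar\'e inequality we obtain characterizations of Ledoux and
De~Giorgi type without further geometric hypotheses. We also show that
Ledoux's formula holds as a pointwise limit in $\RCD(K,\infty)$ spaces, and
that the formulas of Ledoux and De~Giorgi both hold in Carnot groups of any
step and in compact sub-Riemannian manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We compare the perimeter $P(E)$ of a set in a metric measure space
$(X,d,\mu)$ with the short-time behavior of the heat flow $(T_t)_{t>0}$.
For a set $E$ of finite measure put
\[
 L_t(E)=\sqrt{\frac{\pi}{t}}\int_{X\setminus E}T_t\chi_E\,d\mu .
\]
In $\R^n$ one has the formulas of Ledoux \cite{L,MPPP} and De~Giorgi
\cite{DeG},
\begin{align}
 \lim_{t\to0^+}L_t(E)&=P(E),\label{eq:L}\\
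 \lim_{t\to0^+}\int_X|DT_tu|\,d\mu&=\|Du\|(X).\label{eq:DG}
\end{align}
Marola, Miranda and Shanmugalingam \cite{MMS} studied them in PI spaces,
that is, under doubling and a $1$-Poincar\'e inequality. Their Theorem~4.1
concerns the part of $L_t(E)$ coming from the $\sqrt t$-neighborhood of
$E$. It says that the lower limit of this quantity controls $P(E)$ up to a
constant, that it is finite under an additional bound on the Minkowski
content of $\partial E$, and that $P(E)$ is recovered up to a constant by
approximating $E$.

Our main result, Theorem~\ref{thm:main}, needs no geometric hypothesis and
has the exact constant. In every metric measure space,
\[
 P(E)\le\liminf_{t\to0^+}L_t(E)
 \qquad\text{and}\qquad
 P(E)=\Gamma\text{-}\lim_{t\to0^+}L_t(E).
\]
Second, Theorem~\ref{thm:PI} gives complete characterizations in PI spaces,
and shows that there \eqref{eq:L} implies \eqref{eq:DG}. Third,
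Theorem~\ref{thm:exact} establishes the pointwise formulas in the classes
of spaces named in the abstract. Examples show that in a PI space the limit
in \eqref{eq:L} may exceed $P(E)$ or fail to exist. They also show that a
$p$-Poincar\'e inequality with $p>1$ gives no upper bound on $L_t(E)$ in
terms of $P(E)$.

\subsection{Ledoux-type characterization}
After \cite{MMS}, two-sided bounds with unspecified constants were obtained
in \cite{ABC} under doubling, a $2$-Poincar\'e inequality and a weak
Bakry--\'Emery condition. For a large class of nonlocal functionals on PI
spaces they were obtained in \cite{LPZ}, together with an example in which
the limit is not the total variation. The exact formula \eqref{eq:L} is
known in $\RCD(K,N)$ spaces with $N<\infty$ \cite{BPP}, in Carnot groups of
step two or with a rectifiability property for sets of finite perimeter
\cite{BMP,GT}, and for smooth non-characteristic domains in sub-Riemannian
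manifolds \cite{ARR}. For $\Gamma$-convergence in the Euclidean setting see
\cite{EO}. Our arguments use no rectifiability.

The lower bound combines the Modica--Mortola inequality \cite{Mo} with a
time-dependent entropy given by a Gaussian quadrant probability. Gaussian
functions of this kind appear in the semigroup proofs of isoperimetry and
noise stability in \cite{BL,MN}. The approximating sets are level sets, as
in the relaxation of the Minkowski content in \cite{ADG}.

\subsection{De Giorgi-type characterization}
Formula \eqref{eq:DG} is proved in \cite{MMS} under the Bakry--\'Emery
condition, and in \cite{Ge} for compactly supported functions on complete
weighted Riemannian manifolds. In Carnot groups the two sides of
\eqref{eq:DG} were shown to be comparable in \cite{BMP}, and equality was
left open. In \cite[Section~5]{MMS} it is asked whether equality, or at
least comparability, holds in PI spaces without curvature. We show that
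comparability always holds, that equality may fail, and that equality holds
in every Carnot group. Our treatment of higher steps uses long motions
tangent to the set, an idea related to the invariant directions of
\cite{AKL}.

\subsection{Organization of the paper}
Section~\ref{sec:basic} fixes the setting. The main theorem is proved in
Section~\ref{sec:main}. Section~\ref{sec:PI} deals with PI spaces and
Section~\ref{sec:exact} with the exact formulas. The examples are in
Section~\ref{sec:ex}.

\section{Basic concepts}\label{sec:basic}

\subsection{Standing assumptions}
{\it The space $(X,d)$ is complete and separable, and $\mu$ is a Borel
measure which is finite on bounded sets.} All sets denoted by $E,E_j,F$ are
Borel and of finite measure. We write $\Lb$ for the Lipschitz functions
with bounded support, $\lip f$ for the pointwise Lipschitz constant, and
$\|\cdot\|_p$ for the norm of $L^p(X)$. For a fixed $x_0\in X$ let
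$\eta_R=(1-d(\cdot,B_R(x_0)))_+$.

\subsection{Differentiable structure}
We allow either of the following choices of a Sobolev space
$W\subset L^2(X)$ and a differential $D$.
\begin{enumerate}
\item[(a)] $W=W^{1,2}(X)$ and $D$ is Gigli's differential, so that $|Df|$
is the minimal $2$-weak upper gradient. We do not assume that $W$ is a
Hilbert space.
\item[(b)] As in \cite{MMS}, $X$ is a PI space, $W=N^{1,2}(X)$, and $Df$ is
a Cheeger derivative with its Euclidean norm.
\end{enumerate}
Put $\E(f)=\int_X|Df|^2\,d\mu$ on $W$ and $\E=\infty$ elsewhere. We use the
following standard facts \cite{AGS,AGS2,C,GP}.
\begin{enumerate}
\item[(D1)] $D$ is linear, with values in a module over $L^\infty(X)$
carrying the pointwise norm $|\cdot|$. The Leibniz rule holds for bounded
functions, and the chain rule holds for Lipschitz $\Theta$ with
$\Theta(0)=0$. We have $Df=0$ a.e.\ on each level set of $f$, and
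$\Lb\subset W$ with $|Df|\le C_0\lip f$.
\item[(D2)] If $f_j\to f$ and $|Df_j|\rightharpoonup G$ in $L^2$, then
$f\in W$ and $|Df|\le G$.
\item[(D3)] For $f\in W$ there are $f_j\in\Lb$ with $f_j\to f$ and
$|Df_j|\to|Df|$ in $L^2$. In case (a) one can also have
$\lip f_j\to|Df|$ in $L^2$.
\end{enumerate}
By (D2), $\E$ is lower semicontinuous. Moreover, if $f_j\to f$ in $L^2$
and $\E(f_j)\to\E(f)<\infty$, then $|Df_j|\to|Df|$ in $L^2$.

\subsection{Semigroup associated with $\E$}
We write $h\in Af$ if $f\in W$, $h\in L^2(X)$ and
\begin{equation}\label{eq:subdiff}
 \tfrac12\E(f+\phi)\ge\tfrac12\E(f)-\int_Xh\phi\,d\mu
 \qquad\text{for all }\phi\in W.
\end{equation}
The heat flow $u_t=T_tu_0$ is the $L^2$-gradient flow of $\frac12\E$; see
\cite[Section~4]{AGS}. The curve $u_t$ is continuous in $L^2$ for $t\ge0$
and locally Lipschitz for $t>0$. We have $Au_t\ne\emptyset$ for all $t>0$
and $\partial_tu_t\in Au_t$ for a.e.\ $t$. The energy $\E(u_t)$ is
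nonincreasing for $t\ge0$ and continuous for $t>0$. The maps $T_t$ are
contractions of $L^2$, do not increase the $L^1$ norm, and preserve the
bounds $0\le u\le1$. If $\E$ is quadratic, as in case (b), then $T_t$ is
the linear Markov semigroup with generator $A$.

\begin{lemma}\label{lem:parts}
Let $h\in Af$ and $\phi\in W$. If $D\phi=\alpha Df+\xi$ with
$\alpha\in L^\infty(X)$, then
\[
 \Big|\int_Xh\phi\,d\mu+\int_X\alpha|Df|^2\,d\mu\Big|
 \le\int_X|\xi||Df|\,d\mu .
\]
\end{lemma}

\begin{proof}
For small $\eps$ of either sign,
$|D(f+\eps\phi)|\le(1+\eps\alpha)|Df|+|\eps||\xi|$. Apply
\eqref{eq:subdiff} to $\eps\phi$, divide by $|\eps|$, and let
$\eps\to0^\pm$.
\end{proof}

Taking $\phi=f=u_s$ we get
\begin{equation}\label{eq:energy}
 \int_0^t\E(u_s)\,ds=\tfrac12\big(\|u_0\|_2^2-\|u_t\|_2^2\big).
\end{equation}

\subsection{BV functions and sets of finite perimeter}
For $u\in L^1(X)$ let
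\[
 \|Du\|(X)=\inf\Big\{\liminf_{j\to\infty}\int_X|Df_j|\,d\mu:\
 f_j\in\Lb,\ f_j\to u\text{ in }L^1\Big\},
\]
and $P(E)=\|D\chi_E\|(X)$. In case (a), by (D3), this is the usual total
variation defined through $\lip f_j$. In case (b) it is the total Cheeger
variation of \cite{MMS}. It is lower semicontinuous in $L^1$.

By (D3) and the Leibniz rule, for $v\in W$ and $0\le\eta\in\Lb$ we have
$\|D(\eta v)\|(X)\le\int_X(\eta|Dv|+|v||D\eta|)\,d\mu$. Hence, if
$v_j\in W$ and $v_j\to u$ in $L^2$,
\begin{equation}\label{eq:lsc}
 \|D(\eta u)\|(X)-\int_X|u||D\eta|\,d\mu
 \le\liminf_{j\to\infty}\int_X\eta|Dv_j|\,d\mu .
\end{equation}
If also $u\in L^1$ and $\eta=\eta_R$, then the lower limit of the left side
as $R\to\infty$ is at least $\|Du\|(X)$. In particular,
$\|Dv\|(X)\le\int_X|Dv|\,d\mu$ for $v\in W\cap L^1$.

\section{Sets of finite perimeter: A Ledoux type characterization in
arbitrary spaces}\label{sec:main}

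\begin{theorem}\label{thm:main}
Under the standing assumptions, the following hold for every set $E$ of
finite measure.
\begin{enumerate}
\item If $t_j\to0^+$ and $\mu(E_j\triangle E)\to0$, then
$P(E)\le\liminf_{j\to\infty}L_{t_j}(E_j)$.
\item If $P(E)<\infty$, there are sets $E_k$ with
$\mu(E_k\triangle E)\to0$ and
\[
 \lim_{k\to\infty}\liminf_{t\to0^+}L_t(E_k)
 =\lim_{k\to\infty}\limsup_{t\to0^+}L_t(E_k)=P(E).
\]
\end{enumerate}
Consequently $L_t$ $\Gamma$-converges to $P$ with respect to $L^1$
convergence of sets.
\end{theorem}

Let $N$ be the standard normal distribution function and $\varphi=N'$. For
$0<\theta<1$ define $\Theta_\theta:[0,1]\to[0,1]$ by
\[
 \Theta_\theta(s)=N\Big(\frac{y}{\sqrt{1-\theta}}\Big),
 \qquad y=N^{-1}(s).
\]
This function fixes $0$ and $1$, and it is $C^1$ on $[0,1]$ with
\begin{equation}\label{eq:Theta}
 \Theta_\theta'(s)=\frac1{\sqrt{1-\theta}}
 \exp\Big(-\frac{\theta y^2}{2(1-\theta)}\Big).
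\end{equation}
Part (1) rests on an inequality valid at every time.

\begin{proposition}\label{prop:key}
Let $u_t=T_t\chi_E$, $\tau>0$, and $\eta\in\Lb$ with $0\le\eta\le1$. Then
\[
 \int_0^1\!\int_X\eta\,|D\Theta_\theta(u_{\theta\tau})|\,d\mu\,d\theta
 \le L_\tau(E)+\sqrt{\frac\pi\tau}\int_0^\tau\!\int_X|D\eta||Du_t|\,d\mu\,dt .
\]
\end{proposition}

\begin{proof}
For $a>0$ and $0<s<1$, with $y=N^{-1}(s)$, put
\[
 \Phi(a,s)=\frac1\pi\int_0^a\frac{e^{-(1+b^2)y^2/2}}{1+b^2}\,db .
\]
Differentiation gives
\[
 \partial_a\Phi=\frac{2\varphi(y)\varphi(ay)}{1+a^2},\qquad
 \partial_s\Phi=1-2N(ay),\qquad
 \partial_s^2\Phi=-\frac{2a\varphi(ay)}{\varphi(y)} .
\]
Since $|\partial_s\Phi|\le1$ and $\Phi\to0$ as $s\to0$ or $s\to1$, we have
$0\le\Phi\le\min\{s,1-s\}$.

For $0<t<\tau$ take $a=a(t)=\sqrt{t/(\tau-t)}$. Then
$2aa'=(1+a^2)^2/\tau$ and
$\Theta_{t/\tau}'(s)=\sqrt{2\pi(1+a^2)}\,\varphi(ay)$, so that
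\[
 -4a'\,\partial_a\Phi\;\partial_s^2\Phi
 =\frac4{\pi\tau}\,\Theta_{t/\tau}'(s)^2 .
\]
The arithmetic-geometric mean inequality yields, for all $\xi\ge0$,
\begin{equation}\label{eq:amgm}
 a'\,\partial_a\Phi-\xi^2\,\partial_s^2\Phi
 \ge\frac2{\sqrt{\pi\tau}}\,\Theta_{t/\tau}'(s)\,\xi .
\end{equation}

Fix $0<\eps<1/2$ and let $v_t=\eps+(1-2\eps)u_t$. The function
$G(t)=\int_X\eta\,\Phi(a(t),v_t)\,d\mu$ is locally Lipschitz on $(0,\tau)$.
Apply Lemma~\ref{lem:parts} with $f=u_t$ and
$\phi=(1-2\eps)\eta\,\partial_s\Phi(a,v_t)$, and then \eqref{eq:amgm} with
$\xi=(1-2\eps)|Du_t|$. For a.e.\ $t$ we obtain
\begin{align*}
 G'(t)&\ge\int_X\eta\big(a'\partial_a\Phi-\xi^2\partial_s^2\Phi\big)\,d\mu
        -\int_X|D\eta||Du_t|\,d\mu\\
 &\ge\frac{2(1-2\eps)}{\sqrt{\pi\tau}}
     \int_X\eta\,\Theta_{t/\tau}'(v_t)|Du_t|\,d\mu
        -\int_X|D\eta||Du_t|\,d\mu .
\end{align*}
We integrate over compact subintervals of $(0,\tau)$, use the two bounds on
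$\Phi$ at the endpoints, and let the subintervals exhaust $(0,\tau)$. Then
we let $\eps\to0$, using Fatou's lemma. With
$Q=\int_0^\tau\int_X|D\eta||Du_t|\,d\mu\,dt$, the result is
\[
 2\sqrt{\frac\tau\pi}\int_0^1\!\int_X\eta\,
 |D\Theta_\theta(u_{\theta\tau})|\,d\mu\,d\theta
 \le\int_X\eta\min\{u_\tau,1-u_\tau\}\,d\mu+Q .
\]
Finally,
\[
 \min\{u_\tau,1-u_\tau\}\le|u_\tau-\chi_E|
 =2u_\tau\chi_{X\setminus E}-(u_\tau-\chi_E),
\]
and $|\int_X\eta(u_\tau-\chi_E)\,d\mu|\le Q$ by Lemma~\ref{lem:parts} with
$\phi=\eta$.
\end{proof}

For part (2) we compare the heat flow with a one-dimensional profile. Put
$J(\xi)=1+2|\xi^2-1|$.

\begin{lemma}\label{lem:compare}
Suppose that $Af\neq\emptyset$. Let $\rho$ be the density of the absolutely
continuous part of the measure $f_\#(J(|Df|)\mu)$ on $(0,\infty)$. Then
\[
 \limsup_{t\to0^+}L_t(\{f>z\})\le\rho(z)\qquad\text{for a.e.\ }z>0 .
\]
\end{lemma}

\begin{proof}
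Let $h\in Af$. The images under $f$ of $\mu$, $\big||Df|^2-1\big|\mu$ and
$|h|\mu$ are locally finite on $(0,\infty)$. Call the densities of the
absolutely continuous parts of the first two $m$ and $e$, so that
$\rho=m+2e$. Fix $z>0$ which, for all three measures, is a Lebesgue point
of the density and a point where the singular part has density zero. Almost
every $z$ has this property. Let $F=\{f>z\}$ and $u_t=T_t\chi_F$. Note that
$\mu(\{f=z\})=0$ and that $Y=\{f>z/3\}$ has finite measure.

Take a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,z/3]$ and
$\zeta=1$ on $[z/2,\infty)$. Put
\[
 \psi_t(y)=\zeta(y)\,N\Big(\frac{y-z}{\sqrt{2t}}\Big),\qquad w_t=\psi_t(f).
\]
Then $\psi_t'\ge0$, $w_t\in W$, and $w_t\to\chi_F$ in $L^2$ as $t\to0$.
Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$,
$\beta'\le1$ and $\beta''$ bounded. Set $\phi=\beta'(u_t-w_t)$. We omit the
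arguments of $\beta''$, $\psi_t'$ and $\psi_t''$ in the identities
\begin{align*}
 D\phi&=\beta''Du_t-\beta''\psi_t'Df,\\
 D(\psi_t'\phi)&=\big(\psi_t''\phi-\beta''(\psi_t')^2\big)Df
                 +\beta''\psi_t'Du_t .
\end{align*}
Apply Lemma~\ref{lem:parts} to $u_t$ with the test function $\phi$, and to
$f$ with the test function $\psi_t'\phi$. Adding the results gives
\[
 \int_X\phi\,\big(\partial_tu_t-\psi_t'h-\psi_t''|Df|^2\big)\,d\mu
 \le-\int_X\beta''\big(|Du_t|-\psi_t'|Df|\big)^2\,d\mu\le0 .
\]
Therefore $\frac d{dt}\int_X\beta(u_t-w_t)\,d\mu\le\|r_t\|_1$, where
$r_t=\psi_t'h+\psi_t''|Df|^2-\partial_tw_t$. Integrating and letting
$\beta(y)$ increase to $y_+$, we find
\begin{equation}\label{eq:kato}
 \int_X(u_t-w_t)_+\,d\mu\le\int_0^t\|r_s\|_1\,ds .
\end{equation}

Let $k_t(y)=(4\pi t)^{-1/2}e^{-(y-z)^2/(4t)}$. On $[z/2,\infty)$ we have
$\psi_t'=k_t$ and $\psi_t''=\partial_t\psi_t=k_t'$. On $[z/3,z/2]$ these
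derivatives are bounded uniformly for $t\le1$, and below $z/3$ they vanish.
Since $\int_\R|k_t'|=(\pi t)^{-1/2}$, the choice of $z$ gives, as $t\to0$,
\[
 \|r_t\|_1\le C+\int_Y\Big(k_t(f)|h|+|k_t'(f)|\,\big||Df|^2-1\big|\Big)d\mu
 =\frac{e(z)+o(1)}{\sqrt{\pi t}} .
\]
In the same way, since $\int_{-\infty}^0N=(2\pi)^{-1/2}$,
\[
 \int_{X\setminus F}w_t\,d\mu\le(m(z)+o(1))\sqrt{t/\pi}.
\]
Together with \eqref{eq:kato} these estimates show that
$L_t(F)\le m(z)+2e(z)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $u^j_t=T_t\chi_{E_j}$. By the contraction property,
$u^j_t\to\chi_E$ in $L^2$, uniformly for $t\le t_j$. Apply
Proposition~\ref{prop:key} to $E_j$ with $\tau=t_j$ and $\eta=\eta_R$. The
last term there is at most
\[
 \Big(\pi\,\E(\eta_R)\int_0^{t_j}\E(u^j_t)\,dt\Big)^{1/2},
\]
which tends to zero by \eqref{eq:energy}. For each $\theta$ we have
$\Theta_\theta(u^j_{\theta t_j})\to\chi_E$ in $L^2$, because
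$\Theta_\theta$ is Lipschitz and fixes $0$ and $1$. Fatou's lemma in
$\theta$ and \eqref{eq:lsc} give
\[
 \|D(\eta_R\chi_E)\|(X)-\int_E|D\eta_R|\,d\mu
 \le\liminf_{j\to\infty}L_{t_j}(E_j).
\]
Now let $R\to\infty$.

(2) Write $P=P(E)$ and fix $0<\delta<1/4$. Choose $f_0\in\Lb$ with
\[
 0\le f_0\le1,\qquad\|f_0-\chi_E\|_1\le\delta^2,\qquad
 \int_X|Df_0|\,d\mu\le P+\delta,
\]
and let $S=\{f_0>0\}$. For $\sigma>0$ the function $k=(|Df_0|+\sigma)^{-1}$
satisfies $J(k|Df_0|)/k\le|Df_0|+5\sigma$. Take $\sigma$ small and
approximate $k$ a.e.\ on $S$ by Lipschitz functions with the same upper and
lower bounds. We obtain $0\le k\in\Lb$ with $\inf_Sk>0$ and
\[
 \int_S\frac{J(k|Df_0|)}k\,d\mu\le P+2\delta .
\]
For $s,r\in(0,1)$ put
\[
 f_{s,r}=\min\{k(f_0-s)_+,r\},\qquad S_{s,r}=\{0<f_{s,r}<r\}.
\]
On $S_{s,r}$ we have $0<f_0-s<r/k$ and $Df_{s,r}=kDf_0+(f_0-s)Dk$. Hence
$J(|Df_{s,r}|)\le J(k|Df_0|)+Cr$ there, with $C$ independent of $s$ and
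$r$. A point $x\in S$ lies in $S_{s,r}$ for a set of $s$ of length at most
$r/k(x)$. By Fubini's theorem, for all small $r$ there is
$s\in[\delta,1-\delta]$ such that $f=f_{s,r}$ satisfies
\[
 \int_{\{0<f<r\}}J(|Df|)\,d\mu\le r\,\frac{P+3\delta}{1-2\delta}.
\]
We also take $r\le\frac\delta2\inf_Sk$. Then $f=r\chi_E$ outside
$\{|f_0-\chi_E|>\delta/2\}$, a set of measure at most $2\delta$.

Next let $g=T_\eps f$, so that $Ag\ne\emptyset$. As $\eps\to0$ we have
$g\to f$ and $\E(g)\to\E(f)$, and hence $|Dg|\to|Df|$ in $L^2$. Put
$I=[\delta r,(1-\delta)r]$ and $Z=\{|g-f|\ge\delta r\}$. Then $\mu(Z)\to0$
and $\{g\in I\}\subset\{0<f<r\}\cup Z$. So for small $\eps$,
\[
 \mu(Z)\le\delta,\qquad
 \int_{\{g\in I\}}J(|Dg|)\,d\mu\le r\,\frac{P+4\delta}{1-2\delta}.
\]
Lemma~\ref{lem:compare} now provides $z\in I$ such that $F=\{g>z\}$
satisfies
\[
 \limsup_{t\to0^+}L_t(F)\le\frac{P+4\delta}{(1-2\delta)^2}.
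\]
Moreover $F\triangle E\subset Z\cup\{f\ne r\chi_E\}$, so
$\mu(F\triangle E)\le3\delta$. Let $E_k$ be the sets obtained along a
sequence $\delta\to0$. The matching lower bound follows from (1) and the
lower semicontinuity of $P$.

The $\Gamma$-convergence follows from (1), (2) and a diagonal argument.
\end{proof}

\section{Total variation: Ledoux and De Giorgi characterizations in PI
spaces}\label{sec:PI}

In this section $C$ depends only on the doubling and Poincar\'e constants
and, in case (b), on the constant comparing $|Df|$ with $\lip f$.

\begin{theorem}\label{thm:PI}
Let $X$ be a PI space.
\begin{enumerate}
\item For every set $E$ of finite measure,
\[
 P(E)\le\liminf_{t\to0^+}L_t(E)\le\sup_{t>0}L_t(E)\le CP(E).
\]
\item If $T_t$ is linear, then for every $u\in L^1(X)$,
\[
 \|Du\|(X)\le\liminf_{t\to0^+}\int_X|DT_tu|\,d\mu
 \le\sup_{t>0}\int_X|DT_tu|\,d\mu\le C\|Du\|(X).
\]
\item If $T_t$ is linear and $E$ satisfies \eqref{eq:L}, then $u=\chi_E$
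satisfies \eqref{eq:DG}.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) removes the Minkowski content hypothesis from
\cite[Theorem~4.1(2)]{MMS}. For linear flows the upper bound in (1) is
close to the estimates of \cite{LPZ}, and what is new in (1) is the sharp
lower bound. The proof of (2) uses the standard combination of Gaussian
bounds and a Caccioppoli inequality.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
For a ball $B$ let
$\osc_q(u,B)=(\mu(B)^{-1}\int_B|u-u_B|^q\,d\mu)^{1/q}$. By \cite{HK,C}
there are $q>1$ and $\lambda\ge1$ such that, for Lipschitz $f$ and balls
$B$ of radius $r$,
\[
 \osc_q(f,B)\le\frac{Cr}{\mu(B)}\int_{\lambda B}|Df|\,d\mu .
\]
Let $B_i=B_r(x_i)$, where $\{x_i\}$ is a maximal $r$-separated set. By
doubling, $\sum_i\mu(B_i)\mu(2^kB_i)^{-1}\chi_{2^k\lambda B_i}\le C$ for
all $k\ge0$. Summing, and passing to the limit along Lipschitz
approximations of $u$, we obtain
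\begin{equation}\label{eq:osc}
 \sum_i\mu(B_i)\osc_q(u,2^kB_i)\le C2^kr\,\|Du\|(X),\qquad k\ge0 .
\end{equation}
In the rest of the proof $r=\sqrt t$.

(1) Let $u_t=T_t\chi_E$ and $v\in W$. Using \eqref{eq:subdiff} with
$\phi=v-u_s$ and integrating in $s$ gives
\[
 \|u_t-v\|_2^2+\int_0^t\E(u_s)\,ds\le\|\chi_E-v\|_2^2+t\E(v).
\]
Since $\|u_t\|_1\le\mu(E)$, identity \eqref{eq:energy} gives
\[
 \int_{X\setminus E}u_t\,d\mu\le\int_E(1-u_t)\,d\mu
 =\tfrac12\|\chi_E-u_t\|_2^2+\int_0^t\E(u_s)\,ds .
\]
Therefore, in every metric measure space,
\begin{equation}\label{eq:evi}
 \int_{X\setminus E}T_t\chi_E\,d\mu\le2\|\chi_E-v\|_2^2+t\E(v).
\end{equation}
Take $v=\sum_i(\chi_E)_{B_i}\varphi_i$, where $(\varphi_i)$ is a
$C/r$-Lipschitz partition of unity subordinate to $(2B_i)$. On $B_i$,
\[
 |v-(\chi_E)_{4B_i}|+r|Dv|\le C\osc_1(\chi_E,4B_i),
\]
and this oscillation is at most $1$. If $P(E)<\infty$, then \eqref{eq:osc}
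shows that $v\in W$ and that the right side of \eqref{eq:evi} is at most
$CrP(E)$. The lower bound is Theorem~\ref{thm:main}(1).

(2) By \cite{St2,St3}, $T_t$ has a kernel with
$\int_Xp(t,x,y)\,d\mu(y)=1$ and
\[
 p(t,x,y)+t|\partial_tp(t,x,y)|
 \le\frac{C}{\mu(B_{\sqrt t}(x))}\,e^{-d(x,y)^2/(Ct)} .
\]
Let $u\in L^1\cap L^2$ and $c\in\R$. With $C_1$ large enough, put
\[
 m_i(c)=\frac1{\mu(B_i)}\int_Xe^{-d(x_i,y)^2/(C_1t)}|u(y)-c|\,d\mu(y).
\]
Then $|T_tu-c|+t|AT_tu|\le Cm_i(c)$ on $2B_i$. Let $\eta$ be a
$1/r$-Lipschitz cutoff which equals $1$ on $B_i$ and vanishes outside
$2B_i$. Testing $AT_tu$ with $\eta^2(T_tu-c)$ gives
\begin{equation}\label{eq:cacc}
 \frac t{\mu(B_i)}\int_{B_i}|DT_tu|^2\,d\mu\le Cm_i(c)^2 .
\end{equation}
By doubling, $\sum_i\mu(B_i)m_i(0)\le C\|u\|_1$. Splitting $X$ into dyadic
annuli and telescoping the averages of $u$, we also get
\[
 m_i:=m_i(u_{B_i})\le C\sum_{k\ge0}e^{-2^k}\osc_1(u,2^kB_i).
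\]
Thus \eqref{eq:osc} gives
\begin{equation}\label{eq:mi}
 \sum_i\mu(B_i)m_i\le C\sqrt t\,\|Du\|(X).
\end{equation}
Summing over $i$, we conclude that
\begin{equation}\label{eq:grad}
 \sqrt t\int_X|DT_tu|\,d\mu+t\|AT_tu\|_1
 \le C\min\big\{\|u\|_1,\ \sqrt t\,\|Du\|(X)\big\}.
\end{equation}
The first bound extends $DT_t$ and $AT_t$ continuously to $L^1(X)$. The
second bound then holds on $L^1(X)$, by Lipschitz approximation. This
proves the upper bound in (2). The lower bound follows from lower
semicontinuity, as $T_tu\to u$ in $L^1$.

(3) By (2) we may assume $P=P(E)<\infty$. Let $u_t=T_t\chi_E$. We need two
estimates. First, for $t/2\le t'\le t$ write
$u_t-u_{t'}=T_{t/4}(u_{3t/4}-u_{t'-t/4})$. Both bounds in \eqref{eq:grad}
together give
\begin{equation}\label{eq:equi}
 \int_X|Du_t-Du_{t'}|\,d\mu\le CP\,\frac{t-t'}t .
\end{equation}
Second, let $\gamma=1/q$ and $0<\delta<1/2$, and put
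$S=\{u_t<\delta\}\cup\{u_t>1-\delta\}$. We claim that
\begin{equation}\label{eq:tail}
 \int_S|Du_t|\,d\mu\le C\delta^{(1-\gamma)/2}P .
\end{equation}
Set $G=\sqrt t\,|Du_t|$. For characteristic functions
$\osc_1^\gamma\le C\osc_q$. So \eqref{eq:cacc}, the bound on $m_i$, the
subadditivity of $s\mapsto s^\gamma$, and \eqref{eq:osc} give
\[
 \int_XG^\gamma\,d\mu\le C\sum_i\mu(B_i)m_i^\gamma\le C\sqrt t\,P .
\]
Testing $Au_t$ with $\min\{u_t,\delta\}+(u_t-1+\delta)_+$ gives
\[
 \int_SG^2\,d\mu\le2\delta t\|Au_t\|_1\le C\delta\sqrt t\,P .
\]
Since $G\le\delta^{(1-\gamma)/2}G^\gamma+\delta^{-1/2}G^2$, the claim
follows.

Now let $I_\tau(\theta)=\int_X|D\Theta_\theta(u_{\theta\tau})|\,d\mu$. In
Proposition~\ref{prop:key} take $\eta=\eta_R$ and let $R\to\infty$. By (2)
the error term disappears, so $\int_0^1I_\tau\,d\theta\le L_\tau(E)\to P$.
On the other hand, $\liminf_{\tau\to0}I_\tau(\theta)\ge P$ for every
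$\theta$, by \eqref{eq:lsc}. Hence $I_\tau\to P$ in $L^1(0,1)$.

Fix $\eps,\delta\in(0,1/2)$. By \eqref{eq:Theta} there is
$\theta_0\in(0,1)$ such that $\Theta_\theta'\ge1-\eps$ on
$[\delta,1-\delta]$ whenever $\theta\le\theta_0$. Given $t$, put
$\tau=t/\theta_0$. We can choose $\theta\in[(1-\eps)\theta_0,\theta_0]$
with $I_\tau(\theta)\le P+o(1)$ as $t\to0$. Using \eqref{eq:tail} at the
time $t'=\theta\tau$, and then \eqref{eq:equi}, we get
\[
 \int_X|Du_t|\,d\mu
 \le\frac{P+o(1)}{1-\eps}+C\delta^{(1-\gamma)/2}P+C\eps P .
\]
Let $t\to0$ and then $\eps,\delta\to0$. The reverse inequality is in (2).
\end{proof}

\section{Exact formulas: curvature bounds and sub-Riemannian
spaces}\label{sec:exact}

We work in case (a). By a \emph{sub-Riemannian space} we mean one of the
following, with its Carnot--Carath\'eodory distance:
\begin{itemize}
\item a Carnot group of step $\kappa$, with Haar measure and an orthonormal
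basis $X_1,\dots,X_m$ of the first layer;
\item a compact connected manifold without boundary, with a smooth positive
measure and smooth vector fields $X_1,\dots,X_m$ whose brackets of length
at most $\kappa$ span every tangent space.
\end{itemize}
No equiregularity is assumed.

\begin{theorem}\label{thm:exact}
In an $\RCD(K,\infty)$ space and in a sub-Riemannian space, \eqref{eq:L}
holds for every set $E$ of finite measure. In a sub-Riemannian space,
\eqref{eq:DG} holds for every $u\in L^1(X)$.
\end{theorem}

We use the following facts about sub-Riemannian spaces.
\begin{enumerate}
\item[(S1)] They are PI spaces, $Df$ can be identified with
$(X_1f,\dots,X_mf)$, and $A=\sum_i(X_i^2+b_iX_i)$ with $b_i$ smooth and, in
a group, zero. In the compact case $d\le Cd_0^{1/\kappa}$ for any
Riemannian distance $d_0$. See \cite{NSW,J,HK}.
\item[(S2)] If $\|Du\|(X)<\infty$, then $(X_1u,\dots,X_mu)=\nu\|Du\|$,
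where $\|Du\|$ is a measure of total mass $\|Du\|(X)$ and $|\nu|=1$. There
are $f_j\in C_c^\infty$ with $f_j\to u$ in $L^1$ and
$\int_X|Df_j|\,d\mu\to\|Du\|(X)$. The co-area formula holds. See
\cite{FSS,AGM}.
\item[(S3)] If $X^\alpha$ is a product of $|\alpha|$ of the fields and
$t\le1$, then
\[
 |X_x^\alpha p(t,x,y)|\le
 C_\alpha t^{-|\alpha|/2}\mu(B_{\sqrt t}(x))^{-1}e^{-d(x,y)^2/(C_\alpha t)}.
\]
See \cite{JS} and \cite[Chapter~IV]{VSC}.
\end{enumerate}
For $1\le|\alpha|\le4$, (S3) gives $|X^\alpha T_tu|\le Ct^{-|\alpha|/2}m_i$
on $B_i$. So by \eqref{eq:mi},
\begin{equation}\label{eq:higher}
 \|X^\alpha T_tu\|_1\le Ct^{(1-|\alpha|)/2}\|Du\|(X),\qquad t\le1 .
\end{equation}

A \emph{word} is a finite sequence $\mathbf z=(z_1,\dots,z_n)$ in $\R^m$.
For a unit vector $\nu\in\R^m$ put
\[
 \bar{\mathbf z}=\sum_iz_i,\qquad
 \ell_\nu(\mathbf z)=\sum_i|\nu\cdot z_i| .
\]
Let $\mathbb F$ be the free nilpotent Lie group of step $\kappa$ generated
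by $\R^m$. Two words are \emph{equivalent} if their products
$\exp z_1\cdots\exp z_n$ agree in $\mathbb F$.

\begin{lemma}\label{lem:alg}
For every word $\mathbf z$, unit vector $\nu$ and $\eps>0$, there is an
equivalent word $\mathbf z'$ with
$\ell_\nu(\mathbf z')<|\nu\cdot\bar{\mathbf z}|+\eps$.
\end{lemma}

\begin{proof}
For $g\in\mathbb F$ let $\ell(g)$ be the infimum of $\ell_\nu$ over the
words with product $g$. It is finite, since $\exp(\R^m)$ generates
$\mathbb F$, and it is subadditive. Take an orthonormal basis
$e_1=\nu,e_2,\dots,e_m$. For $c>0$ let $\alpha_c$ be the automorphism of
$\mathbb F$ determined by $e_1\mapsto e_1/2$ and $e_j\mapsto ce_j$ for
$j\ge2$. Then $\ell\circ\alpha_c=\ell/2$.

Let $Z$ be an iterated bracket of basis vectors with $a\ge0$ entries equal
to $e_1$ and $b\ge1$ other entries. For $c=2^{a/b}$ the map $\alpha_c$
fixes $\exp(sZ)$. Hence $\ell(\exp(sZ))=0$ for all $s\in\R$. These
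brackets, which include $e_2,\dots,e_m$, span the Lie algebra of the kernel
$H$ of the homomorphism $\mathbb F\to\R$ extending $z\mapsto\nu\cdot z$.
Since $H$ is connected, their one-parameter groups generate $H$. Thus
$\ell=0$ on $H$. The product of $\mathbf z$ lies in
$H\exp((\nu\cdot\bar{\mathbf z})\nu)$, and the lemma follows.
\end{proof}

Write $X_z=\sum_jz^jX_j$ for $z\in\R^m$, let $e^{rX_z}$ be its flow, and
put $\Psi_r^{\mathbf z}=e^{rX_{z_n}}\circ\dots\circ e^{rX_{z_1}}$.

\begin{lemma}\label{lem:word}
If $\|Du\|(X)<\infty$, then for every word $\mathbf z$,
\[
 \limsup_{r\to0^+}\frac1r\,\|u\circ\Psi_r^{\mathbf z}-u\|_1
 \le\int_X|\nu\cdot\bar{\mathbf z}|\,d\|Du\| .
\]
\end{lemma}

\begin{proof}
Constants may depend on the words involved. Each partial composition of the
flows in $\Psi_r^{\mathbf z}$ moves points by at most $Cr$ and has Jacobian
$1+O(r)$. Let $0\le\eta\le1$ be Lipschitz and $f\in C_c^\infty$.
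Integrating along the flows and changing variables gives
\[
 \int_X\eta\,|f\circ\Psi_r^{\mathbf z}-f|\,d\mu
 \le r\sum_i\int_X(\eta+Cr)\,|z_i\cdot Df|\,d\mu ,
\]
with $C$ independent of $f$. Apply this to the functions $f_j$ of (S2). By
Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}, we obtain
\begin{equation}\label{eq:oneword}
 \limsup_{r\to0^+}\frac1r\int_X\eta\,|u\circ\Psi_r^{\mathbf z}-u|\,d\mu
 \le\int_X\eta\,\ell_\nu(\mathbf z)\,d\|Du\| .
\end{equation}

Next we show that equivalent words $\mathbf z,\mathbf z'$ satisfy
\begin{equation}\label{eq:equiv}
 \|u\circ\Psi_r^{\mathbf z}-u\circ\Psi_r^{\mathbf z'}\|_1=o(r).
\end{equation}
In a Carnot group, which is a quotient of $\mathbb F$, the two maps
coincide. In the compact case let $f$ be smooth. The Taylor polynomial of
degree $\kappa$ of $r\mapsto f\circ\Psi_r^{\mathbf z}$ is obtained by
substituting the vector fields into the formal product
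$e^{rz_1}\cdots e^{rz_n}$, truncated at degree $\kappa$. This truncated
product depends only on the product in $\mathbb F$. So the two maps are
uniformly $O(r^{\kappa+1})$-close for $d_0$, and by (S1) they are at
distance at most $\varrho=Cr^{1+1/\kappa}$ for $d$. Take the balls $B_i$
of \eqref{eq:osc} with radius $\varrho$. If $\Psi_r^{\mathbf z}(x)\in B_i$,
then $\Psi_r^{\mathbf z'}(x)\in2B_i$. Since the Jacobians are bounded from
below, the left side of \eqref{eq:equiv} is at most
\[
 C\sum_i\int_{2B_i}|u-u_{2B_i}|\,d\mu\le C\varrho\,\|Du\|(X).
\]
This proves \eqref{eq:equiv}.

Fix $\eps>0$. By Lemma~\ref{lem:alg} and compactness of the unit sphere,
there are finitely many words $\mathbf z^l$ equivalent to $\mathbf z$, and
a Borel partition $(U_l)$ of $X$, such that
\[
 \ell_{\nu(x)}(\mathbf z^l)\le|\nu(x)\cdot\bar{\mathbf z}|+\eps
 \qquad\text{for }x\in U_l .
\]
For any Lipschitz partition of unity $(\eta_l)$, \eqref{eq:oneword} and
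\eqref{eq:equiv} bound the upper limit in the lemma by
$\sum_l\int_X\eta_l\,\ell_\nu(\mathbf z^l)\,d\|Du\|$. Let
$\eta_l\to\chi_{U_l}$ in $L^1(\|Du\|)$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In both settings $T_t$ preserves mass, so
$\|T_t\chi_E-\chi_E\|_1=2\sqrt{t/\pi}\,L_t(E)$. By
Theorem~\ref{thm:main}(1), formula \eqref{eq:L} follows once we show that
\begin{equation}\label{eq:goal}
 \limsup_{t\to0^+}\frac{\|T_tu-u\|_1}{\sqrt t}
 \le\frac2{\sqrt\pi}\,\|Du\|(X).
\end{equation}
In an $\RCD(K,\infty)$ space, De~Ponti and Mondino
\cite[Proposition~3.1 and proof of Theorem~1.1]{DM} proved that
\[
 \|T_tf-f\|_1\le\int_0^t\Big(\frac{2K}{\pi(e^{2Ks}-1)}\Big)^{1/2}ds
 \int_X|Df|\,d\mu,\qquad f\in\Lb ,
\]
where the integrand is $(\pi s)^{-1/2}$ if $K=0$. This gives
\eqref{eq:goal}.

In a sub-Riemannian space we approximate $T_t$ by a random walk, as in
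Chernoff's product formula. Let $V=\|Du\|(X)<\infty$. Fix $n$, and put
$h=t/n$, $\delta=n^{-1/3}$ and
\[
 M_hf=\frac1{2m}\sum_{i=1}^m
 \Big(f\circ e^{\sqrt{2mh}\,X_i}+f\circ e^{-\sqrt{2mh}\,X_i}\Big).
\]
For $t$ small, depending on $n$, the operators $M_h^k$ with $k\le n$ have
norm at most $2$ on $L^1$. For $f=T_su$, Taylor's formula along the flows
and in time gives
\[
 \|(T_h-M_h)f\|_1\le h^2\|A^2f\|_1
 +C\sum_i\big(h^{3/2}\|X_i^3f\|_1+h\|X_if\|_1\big).
\]
If $\delta t\le s\le1$, then by \eqref{eq:higher} the right side is at most
\[
 C\big(h^2(\delta t)^{-3/2}+h^{3/2}(\delta t)^{-1}+h\big)V .
\]
By \eqref{eq:grad}, $\|u-T_{\delta t}u\|_1\le C\sqrt{\delta t}\,V$. Apply
the identity
\[
 T_t-M_h^n=\sum_{k=0}^{n-1}M_h^{n-1-k}(T_h-M_h)T_{kh}
\]
to $T_{\delta t}u$. We obtain, with $C$ independent of $n$,
\[
 \limsup_{t\to0^+}t^{-1/2}\|T_tu-M_h^nu\|_1\le Cn^{-1/6}V .
\]
Now $M_h^nu$ is the expectation of $u\circ\Psi_{\sqrt t}^{\mathbf z}$,
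where the $n$ letters of $\mathbf z$ are independent and uniformly
distributed among the vectors $\pm\sqrt{2m/n}\,e_i$, with $(e_i)$ the
standard basis. There are finitely many such words, so
Lemma~\ref{lem:word} gives
\[
 \limsup_{t\to0^+}\frac{\|T_tu-u\|_1}{\sqrt t}
 \le\int_X\mathbb E\,|\nu\cdot\bar{\mathbf z}|\,d\|Du\|+Cn^{-1/6}V .
\]
For every unit vector $\nu$, the variable $\nu\cdot\bar{\mathbf z}$ has
mean $0$ and variance $2$. By the central limit theorem,
$\mathbb E|\nu\cdot\bar{\mathbf z}|\to2/\sqrt\pi$ as $n\to\infty$.
Dominated convergence proves \eqref{eq:goal}.

Theorem~\ref{thm:PI}(3) now gives \eqref{eq:DG} for characteristic
functions. For $u\in L^1(X)$ write
$u=\int_0^\infty(\chi_{\{u>s\}}-\chi_{\{u<-s\}})\,ds$. Then
\[
 \int_X|DT_tu|\,d\mu\le\int_0^\infty\!\int_X
 \big(|DT_t\chi_{\{u>s\}}|+|DT_t\chi_{\{u<-s\}}|\big)\,d\mu\,ds .
\]
If $\|Du\|(X)<\infty$, the right side tends to $\|Du\|(X)$ by the co-area
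formula and dominated convergence, the bound being supplied by
Theorem~\ref{thm:PI}(2). The lower bound in Theorem~\ref{thm:PI}(2)
completes the proof.
\end{proof}

\begin{remark}
In a sub-Riemannian space we have
\[
 \frac{\sqrt\pi}{2\sqrt t}\iint p(t,x,y)|u(x)-u(y)|\,d\mu\,d\mu
 =\int_0^\infty\big(L_t(\{u>s\})+L_t(\{u<-s\})\big)\,ds .
\]
For $u\in{\rm BV}(X)$ this tends to $\|Du\|(X)$, by
Theorems~\ref{thm:PI}(1) and~\ref{thm:exact} and the co-area formula. Thus
the BV formula of \cite{GT} holds in every Carnot group, without the
rectifiability property assumed there.
\end{remark}

\section{Examples}\label{sec:ex}

Let $X=[-1,1]$, $d\mu=w\,dx$ and $E=(0,1]$, where $w$ is a Muckenhoupt
$A_2$ weight. Then $|Df|=|f'|$, the flow is linear, and $T_t1=1$. If
$w\in A_p$, then $\mu$ is doubling and supports a $p$-Poincar\'e
inequality. If $w$ is bounded above and below, $X$ is a PI space.

\begin{example}[The limits may exceed the perimeter]
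Let $w=1$ on $[-1,0]$ and $w=\Lambda>1$ on $E$, so that $P(E)=1$. Let $U_t$
be the unweighted Neumann heat flow of $\chi_E$, for which $U_t(0)=1/2$.
Then
\[
 T_t\chi_E=\frac{2\Lambda}{1+\Lambda}\,U_t\ \text{ on }[-1,0],\qquad
 1-T_t\chi_E=\frac2{1+\Lambda}(1-U_t)\ \text{ on }E,
\]
because this function and its flux are continuous at $0$. So the limits in
\eqref{eq:L} and in \eqref{eq:DG}, with $u=\chi_E$, both equal
$2\Lambda/(1+\Lambda)>1$.
\end{example}

In the next two examples $w$ is even. We use the bound, for $r=\sqrt t<1$,
\begin{equation}\label{eq:1d}
 \begin{split}
 \int_{X\setminus E}T_t\chi_E\,d\mu
 &\ge\min_{v\in W}\big\{\|\chi_E-v\|_2^2+t\E(v)\big\}\\
 &\ge\min\Big\{\frac1{16}\int_0^rw\,dx,\
   \frac{r^2}8\Big(\int_0^r\frac{dx}w\Big)^{-1}\Big\}.
 \end{split}
\end{equation}
The first inequality follows from the spectral theorem and
$1-e^{-s}\ge s/(1+s)$. For the second, either $|v-\chi_E|\ge1/4$ throughout
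one of $(-r,0)$ and $(0,r)$, or $\int_{-r}^r|v'|\,dx\ge1/2$. In the latter
case we apply the Cauchy--Schwarz inequality.

\begin{example}[The limit may fail to exist]
Let $r_k=2^{-k^2}$ and $\Lambda>48$. On $\{r_{k+1}<|x|\le r_k\}$ put
$w=\Lambda$ for even $k$ and $w=1$ for odd $k$. Then $P(E)=1$. Along
$t=r_k^2$ with $k$ even, \eqref{eq:1d} gives
$L_t(E)\ge\sqrt\pi\,\Lambda/16-o(1)$. With $k$ odd, \eqref{eq:evi} applied
to $v=(1-d(\cdot,E)/r_k)_+$ gives $L_t(E)\le3\sqrt\pi+o(1)$. Hence $L_t(E)$
has no limit in this PI space.
\end{example}

\begin{example}[A $p$-Poincar\'e inequality does not suffice]
Given $1<p\le2$, take $0<\alpha<p-1$ and
\[
 w(x)=|x|^{-1/2}\,\big|\sin(\log|x|)\big|^\alpha .
\]
Then $w\in A_p$. Indeed, on an interval whose length is at most its
distance from $0$, the weight is comparable to a constant or to a multiple
of $|x-e^{-k\pi}|^\alpha$ for some $k$. For the other intervals, use that
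the averages of $w$ and $w^{-1/(p-1)}$ over $(0,r)$ are comparable to
$r^{-1/2}$ and $r^{1/(2p-2)}$.

The sets $(e^{-k\pi},1]$ have zero perimeter, because $w$ is continuous and
vanishes at $e^{-k\pi}$. So $P(E)=0$. However, \eqref{eq:1d} gives
$L_t(E)\ge ct^{-1/4}$ for some $c>0$. Thus the upper bound in
Theorem~\ref{thm:PI}(1) fails if the $1$-Poincar\'e inequality is weakened
to a $p$-Poincar\'e inequality for any given $p>1$.
\end{example}

\end{document}
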